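\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\epsilon}
\newcommand{\clz}{C_{\rm LZ}}
\newcommand{\est}{\widehat{C}}
\newcommand{\LPF}{{\rm LPF}}
\newcommand{\E}{{\mathsf E}}
\newcommand{\Var}{{\mathsf{Var}}}

\title{One Substring Length Suffices for\\ Approximating Lempel-Ziv Compressibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Raskhodnikova, Ron, Rubinfeld and Smith proved that the Lempel-Ziv (LZ77)
compression cost of a string of length $n$ can be approximated, with
multiplicative error $A$ and additive error $\eps n$, in time
$\tilde O(n/(A^3\eps))$. Their proof rests on a structural inequality that
bounds the cost by the numbers of distinct substrings of many different lengths.

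We give a short proof that needs no such inequality. Our algorithm reads one
random sample of blocks and counts the distinct substrings of one length. The
analysis consists of two observations about greedy parsing and one application
of Chebyshev's inequality. It also removes the logarithmic factors from the
query complexity.
\end{abstract}

\section{Introduction}

How much of a long string must one read to tell how well it compresses?
Raskhodnikova, Ron, Rubinfeld and Smith~\cite{RRRS} posed this question for
fixed compression schemes. Their main theorem concerns the scheme of Ziv and
Lempel~\cite{LZ77}, which greedily cuts a string $w$ into segments, each of
them a new character or a copy of earlier text. The compression cost $\clz(w)$
is the number of segments. The theorem says that, for $w$ of length $n$, a
randomized algorithm can approximate $\clz(w)$ with multiplicative error $A$
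and additive error $\eps n$ in time $\tilde O(n/(A^3\eps))$. The explicit bound
in their proof is $O\big(\frac{n}{A^3\eps}\log^2\frac1{A\eps}\big)$.

\paragraph{The Known Proof.}
Let $d_\ell$ be the number of distinct substrings of length $\ell$ in $w$, and
let $m=\max_{\ell\le\ell_0}d_\ell/\ell$. The argument in~\cite{RRRS} first
establishes
\begin{equation}\label{eq:old}
 m\;\le\;\clz(w)\;\le\;4\,(m\log\ell_0+n/\ell_0).
\end{equation}
It then estimates each of $d_1,\dots,d_{\ell_0}$, for $\ell_0$ of order
$1/(A\eps)$, with the distinct-values estimator of Charikar et
al.~\cite{CCMN}. The estimates are amplified by taking medians and combined by
a union bound. To reach the stated complexity, they are made to share their
queries.

The left inequality in~\eqref{eq:old} is easy, and most of the work goes into
the right one. Its original proof maps the positions inside short segments to
distinct longer substrings, and then uses induction on the length. The shortest
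proof we know, up to constants, replaces the induction by a sum over dyadic
classes of lengths; see Stucky-Mack~\cite[Lemma~3]{SM} and, for a similar
argument, Wu~\cite[Corollary~5.3]{Wu}. This still requires the mapping at every
scale, and it leaves the estimation of several $d_\ell$ to be done.

\subsection{Results for Lempel-Ziv}

We prove the main theorem of~\cite{RRRS}, for all $A$, $\eps$ and alphabets, by
means of a different algorithm (Theorem~\ref{thm:main}). It makes
$O(n/(A^3\eps))$ queries. Its running time is $\tilde O(n/(A^3\eps))$ in
general and $O(n/(A^3\eps))$ for alphabets of constant size. The proof does not
use the right inequality in~\eqref{eq:old} or its dyadic form. It also does
without a distinct-values subroutine, amplification and a union bound.

Here is the idea. Fix a single length $L\approx 1/(A\eps)$. Segments shorter
than $L$ begin at positions where different substrings of length $L$ begin, and
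there are at most $n/L$ other segments. So, ignoring the end of the string,
\[
 \clz(w)-n/L\;\le\;d_L\;\le\;L\cdot\clz(w).
\]
The gap here is $L$, whereas in~\eqref{eq:old} it is only logarithmic. But
substrings overlap: reading $2L-1$ consecutive characters reveals $L$
substrings of length $L$. Sampling them in blocks therefore costs at most $2$
queries per substring instead of $L$, and this saving pays for the larger gap.
Indeed, keeping one block out of every $q$ widens the gap to about $Lq$. An
estimate with multiplicative error $A$ tolerates a gap of $A^2$. We can thus
take $q\approx A^2/L$ and read about $n/q\approx n/(A^3\eps)$ characters.

The individual ingredients are known. The bound $d_L\le L\cdot\clz(w)$ is the
first structural lemma of~\cite{RRRS}, which is modeled on a lemma of Lehman
and Shelat~\cite{LS}. The observation that a segment, once extended to the
right, has no earlier occurrence is the starting point of the second structural
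lemma of~\cite{RRRS}. We prove both facts below. Scaling up the number of
distinct elements in a sample follows~\cite{CCMN,RRRS}, and block sampling for
distinct values was studied in databases by Chaudhuri, Das and
Srivastava~\cite{CDS}. What we believe to be new is that block sampling makes
one length sufficient. The only result we use without proof is a standard
linear-time string routine (Fact~\ref{fact:lpf}), which processes the
characters after they have been read.

\subsection{Further Research}

Inequality~\eqref{eq:old} has applications of its own, notably to the
repetitiveness measure $\delta=\max_\ell d_\ell/\ell$~\cite{KNP}, and our
argument does not reprove it. Since that inequality and block sampling save
queries for different reasons, combining them is a natural way to reduce the
dependence on $\eps$. We do not pursue this here, nor do we revisit the lower
bounds or the results on run-length encoding in~\cite{RRRS}.

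\subsection{Organization}

Section~\ref{sec:prelim} fixes the model and the notation.
Section~\ref{sec:lz} contains the entire proof.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. An algorithm is given $n$, parameters $A>1$ and
$\eps\in(0,1)$, and query access to the characters of a string $w\in\Sigma^n$.
As in~\cite{RRRS}, it \emph{$(A,\eps)$-estimates} a quantity $C(w)$ if, for
every $w$, its output $\est$ satisfies
\[
 C(w)/A-\eps n\;\le\;\est\;\le\;A\cdot C(w)+\eps n
\]
with probability at least $2/3$. Operations on indices, drawing a random index
and comparing two characters take unit time. The notation $\tilde O(g)$ hides
factors polylogarithmic in $g$.

For a string $x$, let $\LPF_x[i]$ be the length of the longest substring of $x$
that starts both at position $i$ and at some earlier position. The two
occurrences may overlap, and $\LPF_x[i]=0$ if $x_i$ is a new character.

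\begin{fact}[Crochemore and Ilie~\cite{CI}]\label{fact:lpf}
Given a string $x$ of length $N$ over the alphabet $[N]$, the array $\LPF_x$
can be computed in time $O(N)$.
\end{fact}

\noindent
For other alphabets, one first replaces the characters by their ranks. This
takes time $O(N\log N)$, or $O(N)$ if the alphabet has constant size.

\section{Lempel-Ziv Compression}\label{sec:lz}

LZ77 partitions $w$ into \emph{segments} from left to right. Suppose that the
next segment starts at position $t$. If the character $w_t$ has not appeared
before, it forms a segment by itself. Otherwise the segment is the longest
substring starting at $t$ that also starts at some $p<t$, with overlaps
allowed. Throughout, $z=\clz(w)$ is the number of segments, so $1\le z\le n$.

We relate $z$ to the substrings of one length in \S\ref{sec:struct}, and give
the algorithm in \S\ref{sec:alg}.

\subsection{A Structural Lemma}\label{sec:struct}

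Fix an integer $L\ge1$, and set $w_i=\#$ for $i>n$, where $\#\notin\Sigma$. The
\emph{window} at position $j\in[n]$ is the string
$W(j)=w_j\dots w_{j+L-1}$. Call a position \emph{marked} if a segment of length
less than $L$ starts there, and let $M$ be the number of marked positions. At
most $n/L$ segments have length $L$ or more, so
\begin{equation}\label{eq:marked}
 M\;\ge\;z-n/L .
\end{equation}

\begin{lemma}\label{lem:windows}
\textup{(1)} There are at most $Lz$ distinct windows.
\textup{(2)} The windows at marked positions are pairwise distinct.
\end{lemma}

\begin{proof}
(1) Suppose that $j$ is not among the last $L$ positions of its segment. Then
the segment is a copy of earlier text and contains the window at $j$, so this
window also occurs earlier. Hence the leftmost occurrence of any window starts
among the last $L$ positions of one of the $z$ segments.

(2) Suppose that $W(p)=W(t)$, where $p<t$ and a segment starts at $t$. The
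window $W(t)$ contains no $\#$, since otherwise it would contain more of them
than $W(p)$ does. Thus $W(t)$ is a substring of $w$ that also starts at $p$. By
the greedy rule, the segment at $t$ has length at least $L$, so $t$ is not
marked.
\end{proof}

\subsection{An Algorithm for LZ77}\label{sec:alg}

The first two steps of the algorithm dispose of the parameters for which no
queries are needed, and of those for which we can afford to read all of $w$.

\begin{center}
\fbox{\begin{minipage}{.95\textwidth}
\begin{center}
\underline{\textsc{Algorithm I: Estimating $\clz(w)$ from a sample of blocks}}
\end{center}
\begin{enumerate}
\item If $A\eps\ge1$ or $A^2\ge n$, output $A$ and stop.
\item Set $L=\lceil 1/(A\eps)\rceil$ and $q=\lfloor A^2/(16L)\rfloor$.
      If $q=0$, read $w$, output $\clz(w)$ and stop.
\item Cut $[n]$ into consecutive \emph{blocks} of $L$ positions, and arrange
      them in \emph{groups} of $q$ consecutive blocks. (The last block may be
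      shorter, and the last group is filled up with empty blocks.) Choose one
      block from each group, uniformly and independently.
\item Let $D$ be the number of distinct windows $W(j)$ with $j$ in a chosen
      block.
\item Output $\est=A\cdot\max\{1,\,D/L\}$.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{theorem}\label{thm:main}
For all $A>1$ and $\eps\in(0,1)$, Algorithm~I $(A,\eps)$-estimates $\clz(w)$.
It makes $O\big(\frac{n}{A^3\eps}\big)$ queries. Apart from the constant-time
test in Step~1, it runs in time $\tilde O\big(\frac{n}{A^3\eps}\big)$, and in
time $O\big(\frac{n}{A^3\eps}\big)$ if $|\Sigma|$ is constant.
\end{theorem}

\begin{proof}
\emph{Correctness.}
If the algorithm stops in Step~1, its output is valid because
$z/A-\eps n\le n/A-\eps n\le A\le Az$. If it stops in Step~2, its output is
exact. So assume that it reaches Step~5.

Lemma~\ref{lem:windows}(1) gives $D/L\le z$, and hence $\est\le Az$ always.
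By~\eqref{eq:marked} and the choice of $L$, we have $M/A\ge z/A-\eps n$. It
therefore suffices to show that $\est\ge M/A$ with probability at least $2/3$.
If $M\le A^2$, this holds because $\est\ge A$.

Suppose that $M>A^2$. Let $Y_i\in[0,L]$ be the number of marked positions in
the block chosen from the $i$th group, and let $Y=\sum_iY_i$. Each position
lies in a chosen block with probability $1/q$, so
\[
 \mu\;=\;\E[Y]\;=\;\frac Mq\;\ge\;\frac{16LM}{A^2}\;>\;16L .
\]
The $Y_i$ are independent, and thus $\Var[Y]\le\sum_i\E[Y_i^2]\le L\mu$. By
Chebyshev's inequality, $\Pr[Y<\mu/2]\le 4L/\mu<1/4$. Finally, $D\ge Y$ by
Lemma~\ref{lem:windows}(2). With probability at least $3/4$, then,
\[
 \est\;\ge\;\frac{AY}{L}\;\ge\;\frac{A\mu}{2L}\;\ge\;\frac{8M}{A}\;\ge\;\frac MA .
\]

\emph{Query and time complexity.}
Let $Q=n/(A^3\eps)$. Past Step~1 we have $L\le2/(A\eps)$ and $A^2<n$, so
$L\le nL/A^2\le2Q$.

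If $q=0$, then $A^2<16L$, and so $n<16nL/A^2\le32Q$. The segment starting at
$t$ has length $\max\{1,\LPF_w[t]\}$, so one pass over $\LPF_w$ gives $z$.

If $q\ge1$, then $q\ge A^2/(32L)$. For each nonempty chosen block
$\{a,\dots,b\}$, read $w_a\dots w_{b+L-1}$ and append a separator
$\$\notin\Sigma\cup\{\#\}$. Let $x$ be the concatenation of these pieces. The
number of queries is at most
\[
 |x|\;\le\;2L\left\lceil\frac{n}{qL}\right\rceil
 \;\le\;\frac{2n}{q}+2L\;\le\;\frac{64nL}{A^2}+2L\;\le\;132\,Q .
\]
The sampled windows are exactly the substrings of $x$ of length $L$ that avoid
the separator. An occurrence of such a substring at position $i$ is the
leftmost one if and only if $\LPF_x[i]<L$, so one pass over $\LPF_x$ gives $D$.

In both cases the work amounts to computing and scanning the $\LPF$ array of
one string of length $O(Q)$. The time bounds follow from Fact~\ref{fact:lpf}
and the remark after it.
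\end{proof}

\end{document}
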